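\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Uq}{\mathrm{U}_q}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
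\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\QH}{\mathrm{QH}^*}

\begin{document}

\title{Howe Duality for Quantum Queer Superalgebras at Roots of Unity\\ and Gromov--Witten Invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $q$ be a primitive $4h$-th root of unity, $h\geqslant2$. We show that the quantum coordinate superalgebra of a pair of quantum queer superalgebras has a finite-dimensional quotient with a multiplicity-free Howe decomposition. Its irreducible constituents obey a Weyl-type character formula and are semisimple over Levi subalgebras. Up to explicit powers of $2$, their branching multiplicities and the associated fusion rules are the three-point Gromov--Witten invariants of the Lagrangian Grassmannian $\LG(h-1,2h-2)$. Thus, once $2$ is inverted, the fusion ring is the quantum cohomology ring of this variety, and also that of the orthogonal Grassmannian $\OG(h+1,2h+2)$. This is a type $Q$ counterpart of the theorem of Gepner, Witten and Agnihotri. We also prove that the underlying semisimple quotient of the Hecke--Clifford tower is unique, and that no other root of unity with $q^4\neq1$ admits one.
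\end{abstract}

\section{Introduction}

A Howe duality \cite{Howe} decomposes a symmetric algebra without multiplicities under two commuting actions. It turns tensor product multiplicities on one side into branching multiplicities on the other. Cheng and Wang \cite{ChW} found such a duality for two queer Lie superalgebras, and R.~Zhang \cite{Zhang} found one for two quantum linear groups. Chang and Wang \cite{CW} combined the two settings. For generic $q$ they decomposed a quantum coordinate superalgebra $\cA_q(\fq_n,\fq_m)$ under two of Olshanski's quantum queer superalgebras \cite{Ol}, and they deduced the Sergeev--Olshanski duality with the Hecke--Clifford superalgebra. Later work has treated invariants \cite{CW2} and, in the classical case, highest weight vectors \cite{BCWW}.

For generic $q$ all multiplicities in this theory are the classical ones. In type $A$, new multiplicities appear when $q$ is a root of unity. Tensor modules then have a semisimple quotient category \cite{Wenzl,Andersen}, whose fusion rules were computed in \cite{GW}. By the theorem of Gepner, Witten and Agnihotri \cite{Gepner,Witten,Agnihotri}, these fusion rules count rational curves in Grassmannians. In type $Q$ the usual passage to the semisimple quotient kills the natural module, whose dimension is zero \cite{Savage}. Nevertheless, Edie-Michell and Snyder \cite{ES} found that Hecke--Clifford algebras at $q=e^{2\pi i/4h}$ govern the tensor category of the conformal embedding of $\mathfrak{sl}_h$ at level $h$ into $\mathfrak{so}_{h^2-1}$ at level one. Edie-Michell and Wenzl \cite{EW} classified its simple objects and determined their dimensions and their products with the generating object.

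The purpose of this paper is to carry the Howe duality to these roots of unity and to find all the multiplicities. Let $\cP_h$ be the set of partitions $\nu=(h^d,\lambda)$, where $d\geqslant0$ and $\lambda$ is a strict partition with all parts less than $h$. We construct a quotient superalgebra of $\cA_q(\fq_n,\fq_m)$ with the decomposition
$$\cA^h_q(\fq_n,\fq_m)\cong\bigoplus_{\nu\in\cP_h,\ \ell(\nu)\leqslant\min(n,m)}\cL_n(\nu)^*\circledast\cL_m(\nu).$$
The modules $\cL_n(\nu)$ are irreducible, and their characters are multiples of Hall--Littlewood polynomials at $-1$ (Theorem~\ref{thm:howe}). Our main result, Theorem~\ref{thm:GW}, concerns the corresponding Hecke--Clifford modules $D^\nu$. It says that the multiplicity of $D^{(h^d,\kappa)}$ in the fusion product of $D^\lambda$ and $D^\mu$ is
$$2^{\,d+\lfloor\ell(\kappa)/2\rfloor-\lfloor\ell(\lambda)/2\rfloor-\lfloor\ell(\mu)/2\rfloor}\,\langle\sigma_\lambda,\sigma_\mu,\sigma_{\kappa^\vee}\rangle_d,$$
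where the bracket counts the rational curves of degree $d$ in $\LG(h-1,2h-2)$ that meet three Schubert varieties in general position. The same invariants give the branching of $\cL_{n+m}(\nu)$ to a Levi subalgebra (Corollary~\ref{cor:branch}). In the other direction, representation theory yields a Schubert-positive homomorphism between quantum cohomology rings (Corollary~\ref{cor:Gr}). Theorem~\ref{thm:unique} shows that the construction admits no choices and fails at the other roots of unity.

Our method rests on the categorification theorems of Brundan and Kleshchev \cite{BK} and Tsuchioka \cite{Ts}. They produce the modules $D^\nu$ without matrix formulas. We then compare the fusion ring with the presentations of quantum cohomology due to Kresch and Tamvakis \cite{KT1,KT2}, by way of the $\Qt$-polynomials of Pragacz and Ratajski \cite{PR}. The existence of the semisimple quotient is essentially due to \cite{ES,EW}, who work with an even and rigid version of it; our construction is independent of theirs. The modules $D^\nu$ are completely splittable in the sense of Wan \cite{Wan} (see also \cite{Roots}), and are analogues of the homogeneous modules of \cite{KR}. To our knowledge the Howe duality, the character formula and the link with quantum cohomology are new. We do not describe the non-semisimple remainder of $\cA_q(\fq_n,\fq_m)$.

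\section{Quantum queer and Hecke--Clifford superalgebras}

This section fixes notation and states the known results that we use. Modules are finite-dimensional complex supermodules, and $\Hom$ includes odd maps. We identify a module with its parity shift. A simple module is of \emph{type $Q$} if it has an odd automorphism, and of \emph{type $M$} otherwise. For simple modules $M$ and $N$ over two superalgebras, $M\circledast N$ is the simple factor of $M\otimes N$. It is half of $M\otimes N$ if both are of type $Q$, and all of it otherwise.

Let $q\in\mathbb{C}^\times$ and $\xi=q-q^{-1}$. The Hecke--Clifford superalgebra $\HC(r)$ has even generators $T_1,\ldots,T_{r-1}$ and odd generators $C_1,\ldots,C_r$. The $T_a$ satisfy the braid relations, and
\begin{gather*}
(T_a-q)(T_a+q^{-1})=0,\qquad C_a^2=1,\qquad C_aC_b=-C_bC_a\quad(a\neq b),\\
T_aC_a=C_{a+1}T_a,\qquad T_aC_b=C_bT_a\quad(b\neq a,a+1).
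\end{gather*}
It is free over the Hecke algebra generated by the $T_a$, and over $\HC(a)\otimes\HC(b)$ for $a+b=r$. We write $M\circ N$ for the module induced from $M\otimes N$.

Let $V_n=\mathbb{C}^{n|n}$ have the basis $v_i$, $i=\pm1,\ldots,\pm n$, where $v_i$ is odd for $i<0$, and $v_{\pm i}$ has weight $\epsilon_i$. By \cite{Ol}, $\HC(r)$ acts on $V_n^{\otimes r}$ through the operators
\begin{align*}
T(v_i\otimes v_j)&=(-1)^{|i||j|}q^{\varphi(i,j)}v_j\otimes v_i+\delta_{i<j}\,\xi\, v_i\otimes v_j+(-1)^{|j|}\delta_{-i<j}\,\xi\, v_{-i}\otimes v_{-j},\\
Cv_i&=\sqrt{-1}\,(-1)^{|i|}v_{-i},
\end{align*}
where $\varphi(i,j)=(-1)^{|j|}(\delta_{i,j}+\delta_{i,-j})$. The quantum queer superalgebra $\Uq(\fq_n)$ acts on $V_n^{\otimes r}$ through the queer Schur superalgebra $\cQ(n,r)=\End_{\HC(r)}(V_n^{\otimes r})$ of \cite{DW}, and for generic $q$ it surjects onto $\cQ(n,r)$. For any $q$, a \emph{polynomial representation} of degree $r$ means a $\cQ(n,r)$-module. Its character is the generating polynomial of its weight multiplicities in the variables $z_1,\ldots,z_n$.

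Let $M^\mu$ be the $\mu$-weight space of $V_n^{\otimes r}$. On basis vectors with negative indices, $T$ acts by $-q^{-1}$ on equal neighbours, and $T$ or $T^{-1}$ interchanges unequal neighbours up to sign. A dimension count then shows that $M^\mu$ is induced from the character $T_a\mapsto-q^{-1}$ of the parabolic Hecke subalgebra of type $\mu$. The parts of $\mu$ may be taken in any order. Hence
\begin{equation}\label{eq:weights}
M^\mu\cong M^{(\mu_1)}\circ\cdots\circ M^{(\mu_n)},\qquad V_{n+m}^{\otimes r}\cong\bigoplus_{a+b=r}V_n^{\otimes a}\circ V_m^{\otimes b}.
\end{equation}
For a projective $\HC(r)$-module $P$, let $\ch P$ be the character of $\Hom_{\HC(r)}(P,V_n^{\otimes r})$, regarded as a symmetric function by letting $n$ grow. Frobenius reciprocity gives $\ch(P\circ P')=\ch P\cdot\ch P'$.

\medskip
Next we recall some symmetric functions from \cite[Chapter III]{Mac}. Define $Q_k$ by $\sum_kQ_ku^k=\prod_i(1+z_iu)/(1-z_iu)$. Let $a=(a_k)$ be a sequence in a commutative ring, with $a_0=1$ and $a_k=0$ for $k<0$. For a partition $\kappa$ set
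$$\Qt_\kappa(a)=\prod_{i<j}\frac{1-R_{ij}}{1+R_{ij}}\;a_{\kappa_1}a_{\kappa_2}\cdots,$$
where the raising operator $R_{ij}$ adds $1$ to the $i$-th index and subtracts $1$ from the $j$-th. After appending a zero to $\kappa$ if its length is odd, this is the Pfaffian of the elements $\Qt_{\kappa_i,\kappa_j}(a)$, where
\begin{equation}\label{eq:two}
\Qt_{i,j}(a)=a_ia_j+2\sum_{k=1}^j(-1)^ka_{i+k}a_{j-k}.
\end{equation}
For $a_k=Q_k$ one obtains Schur's function $Q_\kappa$ if $\kappa$ is strict, and $0$ otherwise. We also need the Hall--Littlewood polynomials at $-1$,
$$P_\kappa(z_1,\ldots,z_n;-1)=\sum_{w\in S_n/\mathrm{Stab}(\kappa)}w\Big(z^\kappa\prod_{\kappa_i>\kappa_j}\frac{z_i+z_j}{z_i-z_j}\Big).$$
This polynomial has leading term $z^\kappa$, and it is set to zero if $\ell(\kappa)>n$. The one-row Hall--Littlewood functions with generic parameter are algebraically independent. So we may specialize them to the $a_k$ in the Cauchy identity \cite[III, (2.15$'$), (4.2), (4.4)]{Mac}, which gives
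\begin{equation}\label{eq:cauchy}
\prod_{i=1}^n\Big(\sum_{k\geqslant0}a_kz_i^k\Big)=\sum_\kappa\Qt_\kappa(a)\,P_\kappa(z_1,\ldots,z_n;-1).
\end{equation}

\medskip
The Jucys--Murphy elements of $\HC(r)$ are $X_1=1$ and $X_{a+1}=(T_a+\xi C_aC_{a+1})X_aT_a$. They commute with each other. For $q^4\neq1$ put $y(i)=2(q^{2i+1}+q^{-2i-1})/(q+q^{-1})$.

For transcendental $q$, over an algebraically closed field, the following is known \cite{Ol,JN,GJKK,WW}. The superalgebra $\HC(r)$ is semisimple, and its simple modules $S^\lambda$ are indexed by the strict partitions of $r$. The module $S^\lambda$ is of type $Q$ exactly when $\ell(\lambda)$ is odd, and
\begin{equation}\label{eq:generic}
\dim S^\lambda=2^{\,r-\lfloor\ell(\lambda)/2\rfloor}g_\lambda,\qquad\ch S^\lambda=2^{-\lfloor\ell(\lambda)/2\rfloor}Q_\lambda,
\end{equation}
where $g_\lambda$ is the number of standard shifted tableaux of shape $\lambda$. The joint eigenvalues of the $X_a+X_a^{-1}$ on $S^\lambda$ correspond to these tableaux. The $a$-th eigenvalue is $y(c-1)$ if the entry $a$ lies in the $c$-th box of its row.

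From now on, unless stated otherwise, \emph{$q$ is a primitive $4h$-th root of unity with $h\geqslant2$}. Let $I=\{0,\ldots,h-1\}$. The values $y(i)$, $i\in I$, are distinct, and $y(h)=y(h-1)$. Every $\HC(r)$-module is a direct sum $M=\bigoplus_{u\in I^r}M_u$, where $M_u$ is the joint generalized eigenspace on which $X_a+X_a^{-1}$ has the eigenvalue $y(u_a)$. The \emph{support} of $M$ is the set of words $u$ with $M_u\neq0$. The \emph{content} of $u$ is $(\beta_i)_{i\in I}$, where $\beta_i$ is the number of letters $i$. Grouping words by content decomposes $\HC(r)$ into a product of superalgebras, which we call blocks.

Let $\res_iM$ be the sum of the $M_u$ with $u_r=i$, regarded as an $\HC(r-1)$-module. Let $\varepsilon_i(M)$ be the largest $\varepsilon$ with $\res_i^\varepsilon M\neq0$. Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of type $D_h^{(2)}$. Thus $a_{ij}=0$ for $|i-j|>1$, while for $|i-j|=1$ we have $a_{ij}=-2$ if $i\in\{0,h-1\}$ and $a_{ij}=-1$ otherwise.

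\begin{theorem}[Tsuchioka \cite{Ts}, following Brundan--Kleshchev \cite{BK}]\label{thm:Ts}
\leavevmode
\begin{enumerate}
\item[(a)] The functor $\res_i$ has a two-sided adjoint $\ind_i$, and $\bigoplus_i\ind_i$ is induction. The space $K=\bigoplus_r\mathbb{Q}\otimes K_0(\HC(r)\text{-}\mathrm{mod})$ is the irreducible highest weight module $V(\Lambda_0)$ of the Kac--Moody algebra of $(a_{ij})$. Its weight spaces correspond to contents. On each of them the Chevalley generators $e_i$ and $f_i$ are nonzero multiples of $\res_i$ and $\ind_i$.
\item[(b)] Let $M$ be simple and $\varepsilon=\varepsilon_i(M)>0$. All composition factors of $\res_i^\varepsilon M$ are isomorphic to one module $N$, and $(i,\varepsilon,N)$ determines $M$. If $\varepsilon\geqslant2$, then $\res_iM$ is not semisimple.
\item[(c)] If $\varepsilon=1$, then $\res_iM\cong N\circledast L(i)$. Here $L(i)$ is a two-dimensional simple module for the superalgebra generated by $X_r^{\pm1}$ and $C_r$. It is of type $Q$ exactly when $i\in\{0,h-1\}$, and $X_r$ acts on $L(0)$ as $1$.
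\item[(d)] A simple module of content $\beta$ is of type $Q$ exactly when $\beta_0+\beta_{h-1}$ is odd.
\end{enumerate}
If instead $q$ has odd order $2l+1\geqslant3$, then (a) and (b) hold with $I=\{0,\ldots,l\}$ and the Cartan matrix of type $A_{2l}^{(2)}$. This matrix is tridiagonal, with $a_{i,i-1}=-1$ for $1\leqslant i\leqslant l$.
\end{theorem}

We compare $q$ with a generic parameter by working over $\mathbb{C}[[s]]$ with the parameter $qe^s$. Idempotents lift, so a projective module $P$ lifts and has a generic fibre. This fibre has the same character as $P$, because the rank of an idempotent on a weight space is constant.

Let $K^{\mathrm{pr}}$ be the Grothendieck ring of projective modules over all the $\HC(r)$, with the product $\circ$. The defining relations show that
$$\rho(T_a)=-T_{r-a}^{-1},\qquad\rho(C_a)=C_{r+1-a}$$
defines an automorphism $\rho$ of $\HC(r)$.

\begin{lemma}\label{lem:proj}
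\leavevmode
\begin{enumerate}
\item[(a)] The projective cover of a simple module is also its injective hull.
\item[(b)] The map $\ch$ embeds $K^{\mathrm{pr}}$ in the ring of symmetric functions.
\item[(c)] Every $M^{(k)}$ is a reduction of $S^{(k)}$. For $k<2h$ it is projective, and $\ch M^{(k)}=Q_k$.
\item[(d)] Twisting by $\rho$ fixes every simple module up to parity.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $P_u=\ind_{u_r}\cdots\ind_{u_1}\mathbb{C}$ satisfy $\Hom(P_u,M)\cong M_u$ and $\Hom(M,P_u)\cong M_u^*$. So they are projective and injective, and their direct sum is $\HC(r)$. Their classes span $K$ by Theorem~\ref{thm:Ts}(a). Hence the Cartan map $\mathbb{Q}\otimes K^{\mathrm{pr}}\to K$ is onto, and therefore bijective in each degree. It follows that the $P_u$ span $\mathbb{Q}\otimes K^{\mathrm{pr}}$, so $\dim\Hom(P,M)=\dim\Hom(M,P)$ for every projective $P$. This proves (a).

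By (\ref{eq:generic}), $\ch P$ determines the generic fibre of $P$. By the Brauer--Nesbitt theorem it then determines the composition factors of $P$. Since the Cartan map is injective, (b) follows.

For generic $q$, and at our root of unity when $k<2h$, the Hecke algebra of $S_k$ contains the symmetrizing and antisymmetrizing idempotents $e_+$ and $e_-$. Then $M^{(k)}=\HC(k)e_-$. The character of $e_\pm V_n^{\otimes k}$ is independent of the parameter. At $q=1$ it is the character of the $k$-th supersymmetric or exterior power of $\mathbb{C}^{n|n}$, which is $Q_k$ in both cases. This gives (c).

The automorphism $\rho$ interchanges $e_+$ and $e_-$, so generically it fixes each $M^{(k)}$. Hence it fixes each $M^\mu$. The products of the $Q_k$ span the same space as the $Q_\lambda$, so $\rho$ fixes every generic simple module. Therefore twisting by $\rho$ preserves the character of every projective module at our root of unity. Now (d) follows from (b).
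\end{proof}

\section{Quantum coordinate superalgebra of level $h$}

For any $q$, set
$$\cA_q(\fq_n,\fq_m)=\bigoplus_{r\geqslant0}E_r^*,\qquad E_r=\Hom_{\HC(r)}(V_m^{\otimes r},V_n^{\otimes r}).$$
The product is dual to the inclusions $E_{a+b}\subseteq E_a\otimes E_b$. This superalgebra is generated by matrix elements, subject to the linear and quadratic relations that express commutation with $C$ and $T$. For generic $q$ it is the quantum coordinate superalgebra of \cite{CW}. Its component of degree $r$ is a right $\cQ(n,r)$-module and a left $\cQ(m,r)$-module.

We shall obtain a quotient of it from a quotient of the Hecke--Clifford superalgebras.

\begin{definition}
A \emph{semisimple quotient of the Hecke--Clifford tower} is a sequence of proper graded ideals $J_r\subset\HC(r)$, $r\geqslant0$, such that each $\HC(r)/J_r$ is semisimple and $J_{r+1}$ contains $J_r\otimes1$ and $1\otimes J_r$.
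\end{definition}

\begin{theorem}\label{thm:unique}
Let $q$ be any root of unity with $q^4\neq1$. The Hecke--Clifford tower has a semisimple quotient if and only if the order of $q$ is a multiple $4h$ of $4$. In that case the quotient is unique, and its simple modules are indexed by $\cP_h$.
\end{theorem}

The proof requires some combinatorics of words. Let $q$ have order $4h$. Call a word in $I$ \emph{alternating} if, for each $0\leqslant i\leqslant h-2$, its letters $i$ and $i+1$ occur in the order $i,i+1,i,i+1,\ldots$. Equivalently, the content of every initial segment satisfies $\beta_i-\beta_{i+1}\in\{0,1\}$ for these $i$. Such a content is the list of column lengths of a unique partition in $\cP_h$. Let $W(\nu)$ be the set of alternating words whose content corresponds to $\nu$. Its elements record the ways of building $\nu$ box by box inside $\cP_h$, a box in column $c$ giving the letter $c-1$. If $\nu\subseteq\kappa$ in $\cP_h$, then one can pass from $\nu$ to $\kappa$ inside $\cP_h$ by completing the rows from top to bottom. In particular $W(\nu)$ is not empty.

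A \emph{swap} interchanges adjacent letters $i,j$ with $|i-j|>1$. A word is \emph{bad} if its first letter is not $0$, or it contains consecutive letters $ii$, or it contains consecutive letters $iji$ with $a_{ij}=-1$.

\begin{lemma}\label{lem:words}
Each $W(\nu)$ is a single class under swaps and contains no bad word. If $u$ is alternating and $ui$ is not, then $ui$ can be turned into a bad word by swaps.
\end{lemma}

\begin{proof}
Two words are related by swaps exactly when they have the same subword on each pair $\{i,i+1\}$. For an alternating word these subwords are determined by the content. An alternating word starts with $0$, and between two letters $i$ it has each neighbour of $i$ in $I$. If $a_{ij}=-1$, then $i$ has two neighbours. This proves the first assertion.

Suppose that $u$ is alternating and $ui$ is not. If $i$ does not occur in $u$, then $i\neq0$ and neither $i-1$ nor $i+1$ occurs in $u$. So $i$ can be swapped to the front. If $i$ occurs in $u$, then each neighbour of $i$ occurs at most once after the last $i$ of $u$, and at least one neighbour does not occur there. Swaps then produce either $ii$, or $iji$ with $i$ having two neighbours.
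\end{proof}

For $\nu=(h^d,\lambda)\in\cP_h$, let $\delta(\nu)\in\{0,1\}$ be the parity of $\ell(\lambda)$. The content of $\nu$ has $\beta_0+\beta_{h-1}=2d+\ell(\lambda)$.

\begin{proposition}\label{prop:simple}
Let $\nu=(h^d,\lambda)\in\cP_h$ have size $r$. There is a unique simple $\HC(r)$-module $D^\nu$ whose support is contained in $W(\nu)$. It has the following properties.
\begin{enumerate}
\item[(a)] It is of type $Q$ exactly when $\delta(\nu)=1$, and $\dim D^\nu_u=2^{\,r-d-\lfloor\ell(\lambda)/2\rfloor}$ for every $u\in W(\nu)$.
\item[(b)] Its restriction to $\HC(r-1)$ is semisimple. The constituents are the $D^\kappa$ with $\kappa\in\cP_h$ obtained from $\nu$ by removing a box.
\item[(c)] If $u_a=0$, then $X_a$ acts on $D^\nu_u$ as $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in K$ of degree $r$, define its support to be the set of words $u$ with $e_{u_1}\cdots e_{u_r}v\neq0$. For the class of a module this agrees with the earlier definition. Let $v_0$ be the highest weight vector of $K$.

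The module $V(\Lambda_0)$ is the quotient of the free algebra on the $f_i$ by the Serre relations and by the left ideal generated by $f_0^2$ and the $f_i$ with $i\neq0$. Consider the functional that sends $f_{u_r}\cdots f_{u_1}$ to $1$ if $u\in W(\nu)$, and to $0$ otherwise. It respects the relations $f_if_j=f_jf_i$ for $a_{ij}=0$. Every monomial in the other relations comes from a bad word. So by Lemma~\ref{lem:words} the functional descends to $V(\Lambda_0)$. The contravariant form is nondegenerate, so there is a vector $v_\nu\in K$ with
$$e_{u_1}\cdots e_{u_r}v_\nu=\begin{cases}v_0,&u\in W(\nu),\\0,&\text{otherwise.}\end{cases}$$
A vector of degree $r$ is determined by its images under these monomials, and the monomials for $u\in W(\nu)$ all coincide. Hence every vector with support in $W(\nu)$ is a multiple of $v_\nu$. In particular $D^\nu$ is unique if it exists.

We prove existence by induction on $r$. Write $v_\nu=\sum c_M[M]$ with $M$ simple and $c_M\neq0$. Fix $i$, and let $\varepsilon$ be the largest value of $\varepsilon_i(M)$ in this sum. By Theorem~\ref{thm:Ts}(b), the nonzero terms of $e_i^\varepsilon v_\nu$ are multiples of distinct simple classes. So $e_i^\varepsilon v_\nu\neq0$. No alternating word contains $ii$, and therefore $\varepsilon\leqslant1$.

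If $\varepsilon=1$, then $e_iv_\nu$ has support in $W(\kappa)$, where $\kappa$ is $\nu$ with a box removed from column $i+1$. By induction it is a multiple of $[D^\kappa]$. Since there is no cancellation, each $\res_iM$ has only $D^\kappa$ as a composition factor. As this holds for all $i$, every $M$ in the sum has support in $W(\nu)$. This proves existence, and the support of $D^\nu$ is all of $W(\nu)$.

Theorem~\ref{thm:Ts}(c) now gives $\res_iD^\nu\cong D^\kappa\circledast L(i)$ whenever the left side is nonzero. This proves (b), and (c) follows by restricting to $\HC(a)$. The type is given by Theorem~\ref{thm:Ts}(d). The dimension formula follows by induction, since adding the letter $i$ doubles the dimension unless both $D^\kappa$ and $L(i)$ are of type $Q$.
\end{proof}

Let $N_r\subset\HC(r)$ be the common annihilator of the modules $D^\nu$ with $|\nu|=r$.

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
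Let $q$ have order $4h$. The ideal $N_r$ is proper and $\HC(r)/N_r$ is semisimple. Proposition~\ref{prop:simple}(b) gives $N_r\otimes1\subseteq N_{r+1}$. By Lemma~\ref{lem:proj}(d), $\rho$ preserves every $N_r$. Since $\rho(x\otimes1)=1\otimes\rho(x)$, we also get $1\otimes N_r\subseteq N_{r+1}$. So $(N_r)$ is a semisimple quotient.

Next let $(J_r)$ be any semisimple quotient, where $q$ has order $4h$ or odd order. Let $\mathcal{W}$ be the union of the supports of the modules killed by the ideals $J_r$. Restrictions of these modules are of the same kind, and so they are semisimple. Hence $\mathcal{W}$ is closed under taking initial segments, and by Theorem~\ref{thm:Ts}(b) none of its words contains $ii$. The Serre relations show that $\mathcal{W}$ is closed under swaps. For $a_{ij}=-1$, the relation $e_i^2e_j+e_je_i^2=2e_ie_je_i$ shows that no word in $\mathcal{W}$ contains $iji$. Every word starts with $0$ because $X_1=1$. Thus $\mathcal{W}$ has no bad word.

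Suppose that $q$ has order $4h$. Lemma~\ref{lem:words} and induction on the length show that all words in $\mathcal{W}$ are alternating. So every simple module killed by $J_r$ is some $D^\nu$. Suppose that one $D^\nu$ is not killed by $J_{|\nu|}$. Every sufficiently large $\kappa\in\cP_h$ contains $\nu$, and then $D^\nu$ occurs in the restriction of $D^\kappa$. Hence $J_r=\HC(r)$ for large $r$, a contradiction. Therefore $J_r=N_r$.

Suppose that $q$ has odd order $2l+1$. We claim that in a word of $\mathcal{W}$ there is a letter $i+1$ between any two successive letters $i$. We use induction on $i$. If there is no such letter, then by the induction hypothesis at most one letter $i-1$ lies between the two letters $i$. Swaps then produce $ii$ or $i,i-1,i$, which is impossible. The claim shows that $l$ occurs at most once, $l-1$ at most twice, and so on. So the words of $\mathcal{W}$ have bounded length, contradicting $J_r\neq\HC(r)$.

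Finally, the substitution $(q,T_a)\mapsto(-q,-T_a)$ reduces the case where the order is twice an odd number to the case of odd order.
\end{proof}

We return to $q$ of order $4h$. Let $B_r\subseteq E_r$ consist of the maps whose image is killed by $N_r$. An element of $B_{a+b}$ lies in $E_a\otimes E_b$, and its image is killed by $N_a\otimes1$ and $1\otimes N_b$. Hence $B_{a+b}\subseteq B_a\otimes B_b$, and we may make the following definition.

\begin{definition}
The \emph{quantum coordinate superalgebra of level $h$} is the quotient superalgebra $\cA_q^h(\fq_n,\fq_m)=\bigoplus_rB_r^*$ of $\cA_q(\fq_n,\fq_m)$.
\end{definition}

For an $\HC(r)$-module $M$ put $\overline M=M/N_rM$. The \emph{fusion product}
$$M\boxtimes M'=\overline{M\circ M'}$$
makes the modules over the $\HC(r)/N_r$ into a semisimple monoidal supercategory, and $M\mapsto\overline M$ is a monoidal functor. The Grothendieck ring $R_h$ of this category is the \emph{fusion ring}. It has the basis $x_\nu=[D^\nu]$, $\nu\in\cP_h$. The functor gives a surjective ring homomorphism
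$$\pi:K^{\mathrm{pr}}\longrightarrow R_h.$$
We regard $K^{\mathrm{pr}}$ as a ring of symmetric functions by Lemma~\ref{lem:proj}(b). In particular $R_h$ is commutative.

\begin{remark}
For $n\geqslant r$, the module $V_n^{\otimes r}$ has the regular module $M^{(1^r)}$ as a summand. So $\Hom_{\HC(r)}(-,V_n^{\otimes r})$ matches projective modules with sums of direct summands of the polynomial representation $V_n^{\otimes r}$, and it turns $\circ$ into the tensor product. Thus $\boxtimes$ is a truncation of the tensor product of tensor modules of the quantum queer superalgebra of large rank.
\end{remark}

\section{Howe duality at roots of unity}

For $\nu\in\cP_h$ of size $r$, define the polynomial representation
$$\cL_n(\nu)=\Hom_{\HC(r)}(V_n^{\otimes r},D^\nu)^*.$$

\begin{theorem}[Howe duality of level $h$]\label{thm:howe}
Let $\nu=(h^d,\lambda)\in\cP_h$. The module $\cL_n(\nu)$ is zero if $\ell(\nu)>n$. Otherwise it is irreducible, of the same type as $D^\nu$, and
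\begin{equation}\label{eq:char}
\ch\cL_n(\nu)=2^{\lceil\ell(\lambda)/2\rceil}\sum_{w\in S_n/\mathrm{Stab}(\nu)}w\Big(z^\nu\prod_{\nu_i>\nu_j}\frac{z_i+z_j}{z_i-z_j}\Big).
\end{equation}
The superalgebra $\cA^h_q(\fq_n,\fq_m)$ is finite-dimensional and has the multiplicity-free decomposition
$$\cA^h_q(\fq_n,\fq_m)\cong\bigoplus_{\nu\in\cP_h,\ \ell(\nu)\leqslant\min(n,m)}\cL_n(\nu)^*\circledast\cL_m(\nu).$$
\end{theorem}

We first compute in the fusion ring. Put $a_k=\big[\,\overline{M^{(k)}}\,\big]\in R_h$ for $k\geqslant0$. By Lemma~\ref{lem:proj}(c), $a_k=\pi(Q_k)$ for $k<2h$.

\begin{lemma}\label{lem:fusion}
\leavevmode
\begin{enumerate}
\item[(a)] If $\lambda$ is strict and $\lambda_1<h$, then $D^\lambda$ is projective and $\pi(Q_\lambda)=2^{\lfloor\ell(\lambda)/2\rfloor}x_\lambda$.
\item[(b)] We have $a_k=x_{(k)}$ for $k\leqslant h$. For $k>h$, no $D^\nu$ is a composition factor of $M^{(k)}$, so $a_k=0$.
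\item[(c)] We have $x_{(h)}x_\kappa=x_{(h,\kappa)}$ for all $\kappa\in\cP_h$.
\item[(d)] For any partition $\nu$,
$$\Qt_\nu(a)=\begin{cases}2^{\lfloor\ell(\lambda)/2\rfloor}x_\nu,&\nu=(h^d,\lambda)\in\cP_h,\\0,&\nu\notin\cP_h.\end{cases}$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The content of $\lambda$ has no letter $h-1$. Lift the corresponding block to $\mathbb{C}[[s]]$. If $S^\mu$ lies in its generic fibre, then $\mu_1<h$. The content then gives the column lengths of $\mu$, so $\mu=\lambda$. Hence the block has the dimension of the simple superalgebra attached to $S^\lambda$.

We have $|W(\lambda)|=g_\lambda$. So by Proposition~\ref{prop:simple}(a) and (\ref{eq:generic}), $D^\lambda$ has the same dimension and type as $S^\lambda$. The block therefore acts faithfully on $D^\lambda$. Thus $D^\lambda$ is projective with generic fibre $S^\lambda$, and (a) follows from (\ref{eq:generic}).

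(b) For $k<h$ this is a case of (a). The module $M^{(k)}$ is a reduction of $S^{(k)}$, so its support is a single word. For $k>h$ this word has $h-1$ in positions $h$ and $h+1$, so it is not alternating. For $k=h$ the word is $0,1,\ldots,h-1$, so all composition factors are $D^{(h)}$. Moreover $M^{(h)}$ is projective with a simple generic fibre, hence indecomposable. So it is the projective cover of $D^{(h)}$, and $a_h=x_{(h)}$.

(c) Let $|\nu|=h+b$, where $b=|\kappa|$. Let $E$ be the $D^{(h)}$-isotypic component of the restriction of $D^\nu$ to $\HC(h)$. It is the sum of the $D^\nu_u$ for which $u$ begins with $0,1,\ldots,h-1$. It is zero unless $\nu=(h,\nu')$. In that case the possible remainders of $u$ are exactly the words of $W(\nu')$. The space $E$ is a semisimple $\HC(h)\otimes\HC(b)$-module.

We may assume $b>0$. By Proposition~\ref{prop:simple}(c), $X_{h+1}$ acts on $E$ as $1$. The recursion for the Jucys--Murphy elements then shows that $X_{h+a}$ acts on $E$ as the $a$-th Jucys--Murphy element of $1\otimes\HC(b)$. So $E$ has support $W(\nu')$ over $\HC(b)$, and it is a sum of copies of $D^{(h)}\otimes D^{\nu'}$. Proposition~\ref{prop:simple}(a) gives
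$$\dim E=2^{h-1}\dim D^{\nu'}=\dim D^{(h)}\cdot\dim D^{\nu'},$$
so there is exactly one copy. The module $D^{(h)}$ is of type $M$, and $\delta(\nu)=\delta(\nu')$. Frobenius reciprocity now gives (c).

(d) Raising operators never lower the first index, and $a_k=0$ for $k>h$. Hence $\Qt_\nu(a)=0$ if $\nu_1>h$, and $\Qt_{(h,\nu')}(a)=a_h\Qt_{\nu'}(a)$. By (b) and (c) it remains to treat the case $\nu_1<h$. Then the Pfaffian defining $\Qt_\nu(a)$ involves only the $a_k=\pi(Q_k)$ with $k\leqslant2h-2$. So it equals $\pi(Q_\nu)$ if $\nu$ is strict, and it is zero otherwise. Now apply (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:howe}]
By (\ref{eq:weights}), the class of $\overline{M^\mu}$ is $a_{\mu_1}\cdots a_{\mu_n}$. The $\mu$-weight space of $\cL_n(\nu)$ has dimension $\dim\Hom(M^\mu,D^\nu)$, which is $2^{\delta(\nu)}$ times the coefficient of $x_\nu$ in this product. So $\ch\cL_n(\nu)$ is $2^{\delta(\nu)}$ times the coefficient of $x_\nu$ in the left side of (\ref{eq:cauchy}). Lemma~\ref{lem:fusion}(d) gives
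$$\ch\cL_n(\nu)=2^{\delta(\nu)+\lfloor\ell(\lambda)/2\rfloor}P_\nu(z_1,\ldots,z_n;-1).$$
This proves (\ref{eq:char}) and the vanishing criterion. It also shows that the nonzero $\cL_n(\nu)$ are pairwise non-isomorphic.

Write $V_n^{\otimes r}=P\oplus Y$, where $P$ is the sum of the $M^\mu$ with all $\mu_i\leqslant h$, and $Y$ is the sum of the other weight spaces. The module $P$ is projective by Lemma~\ref{lem:proj}(c), and so it is also injective. Suppose that $\mu$ has a part $k>h$. A character of a Hecke algebra is both a submodule and a quotient of the regular module. So $M^\mu$ is both a submodule and a quotient of the module induced from $M^{(k)}$ along $\HC(k)\subseteq\HC(r)$. This induction is adjoint to restriction on both sides. Proposition~\ref{prop:simple}(b) and Lemma~\ref{lem:fusion}(b) therefore give
$$\Hom(Y,D^\nu)=0=\Hom(D^\nu,Y).$$

Let $f:V_n^{\otimes r}\to D^\nu$ be a nonzero homogeneous map. It is nonzero on $P$, hence on a summand $P_0$ of $P$ that is a projective cover of $D^\nu$. Any other map to $D^\nu$ kills $Y$, and on $P$ it lifts through $f|_{P_0}$. Hence $f$ generates $\Hom(V_n^{\otimes r},D^\nu)$ as a right $\cQ(n,r)$-module. So this module is the simple one attached to the indecomposable summand $P_0$, and its type is that of $P_0$, which is the type of $D^\nu$.

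Dually, $\Hom(D^\nu,V_n^{\otimes r})$ is the simple left module attached to the injective hull of $D^\nu$ if this hull is a summand of $P$, and it is zero otherwise. The hull is the projective cover by Lemma~\ref{lem:proj}(a). Therefore $\Hom(D^\nu,V_n^{\otimes r})\cong\cL_n(\nu)$.

Finally, an element of $B_r$ is the same as a map from the largest quotient of $V_m^{\otimes r}$ killed by $N_r$ to the largest submodule of $V_n^{\otimes r}$ killed by $N_r$. Both modules are semisimple, so
$$B_r\cong\bigoplus_{|\nu|=r}\Hom(D^\nu,V_n^{\otimes r})\otimes_{\End(D^\nu)}\Hom(V_m^{\otimes r},D^\nu)\cong\bigoplus_{|\nu|=r}\cL_n(\nu)\circledast\cL_m(\nu)^*.$$
Taking duals gives the decomposition. Only finitely many $\nu\in\cP_h$ have at most $\min(n,m)$ parts.
\end{proof}

\begin{remark}
For $d=0$, formula (\ref{eq:char}) is the classical character formula. For $d\geqslant2$ the partition $\nu$ is not strict, so $\cL_n(\nu)$ has no generic counterpart. For example, $\cL_n(h^n)$ is one-dimensional, with character $(z_1\cdots z_n)^h$.
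\end{remark}

\section{Fusion rules and Gromov--Witten invariants}

Let $\LG=\LG(h-1,2h-2)$ be the variety of Lagrangian subspaces of a symplectic space of dimension $2h-2$. Its Schubert classes $\sigma_\lambda$ are indexed by the strict partitions with $\lambda_1<h$. The Poincar\'e dual of $\sigma_\lambda$ is $\sigma_{\lambda^\vee}$, where the parts of $\lambda^\vee$ form the complement of $\lambda$ in $\{1,\ldots,h-1\}$. The small quantum cohomology ring $\QH(\LG)$ has the $\mathbb{Z}$-basis $t^d\sigma_\lambda$, where $\deg t=h$, and
$$\sigma_\lambda\sigma_\mu=\sum_{d,\kappa}\langle\sigma_\lambda,\sigma_\mu,\sigma_{\kappa^\vee}\rangle_d\;t^d\sigma_\kappa.$$
The coefficients are the three-point genus zero Gromov--Witten invariants.

Similarly, let $\OG=\OG(h+1,2h+2)$ be a component of the variety of maximal isotropic subspaces of an orthogonal space of dimension $2h+2$. The ring $\QH(\OG)$ has the basis $t'^d\tau_\lambda$, where $\lambda$ is strict, $\lambda_1\leqslant h$ and $\deg t'=2h$.

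\begin{theorem}\label{thm:GW}
There are ring isomorphisms
$$\QH(\LG)\otimes\mathbb{Z}[\tfrac12]\ \cong\ R_h\otimes\mathbb{Z}[\tfrac12]\ \cong\ \QH(\OG)\otimes\mathbb{Z}[\tfrac12].$$
The first sends $t^d\sigma_\lambda$ to $2^{\,d+\lfloor\ell(\lambda)/2\rfloor}x_{(h^d,\lambda)}$. Under the second, $t'^d\tau_\lambda$ corresponds to a power of $2$ times $x_{(h^{2d},\lambda)}$. Consequently, for strict partitions $\lambda,\mu$ with parts less than $h$ and for all $b,c\geqslant0$,
$$D^{(h^b,\lambda)}\boxtimes D^{(h^c,\mu)}\cong\bigoplus_{d,\kappa}\big(D^{(h^{b+c+d},\kappa)}\big)^{\oplus N_{\lambda\mu}^{\kappa,d}},$$
where
$$N_{\lambda\mu}^{\kappa,d}=2^{\,d+\lfloor\ell(\kappa)/2\rfloor-\lfloor\ell(\lambda)/2\rfloor-\lfloor\ell(\mu)/2\rfloor}\,\langle\sigma_\lambda,\sigma_\mu,\sigma_{\kappa^\vee}\rangle_d.$$
\end{theorem}

The geometric input is the following pair of presentations. In both, a special class with index outside the stated range is zero, except that $\sigma_0=\tau_0=1$. For $\ell(\lambda)\geqslant3$, the Schubert class of $\lambda$ is the Pfaffian of the two-row classes.

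\begin{theorem}[Kresch--Tamvakis \cite{KT1,KT2}]\label{thm:KT}
\leavevmode
\begin{enumerate}
\item[(a)] For $h>i\geqslant j\geqslant1$ put
$$s_{i,j}=\sigma_i\sigma_j+2\sum_{k=1}^{h-1-i}(-1)^k\sigma_{i+k}\sigma_{j-k}+(-1)^{h-i}\,t\,\sigma_{i+j-h}.$$
The ring $\QH(\LG)$ is generated by $\sigma_1,\ldots,\sigma_{h-1},t$, with the defining relations $s_{i,i}=0$. For $i>j$ one has $\sigma_{(i,j)}=s_{i,j}$.
\item[(b)] For $h\geqslant i\geqslant j\geqslant1$ put
$$p_{i,j}=\tau_i\tau_j+2\sum_{k=1}^{j-1}(-1)^k\tau_{i+k}\tau_{j-k}+(-1)^j\tau_{i+j}.$$
The ring $\QH(\OG)$ is generated by $\tau_1,\ldots,\tau_h,t'$, with the defining relations $p_{i,i}=0$ for $i<h$ and $\tau_h^2=t'$. For $i>j$ one has $\tau_{(i,j)}=p_{i,j}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:GW}]
Substitute $\sigma_k\mapsto a_k$ for $k<h$, and $t\mapsto2a_h$. Since $a_k=0$ for $k>h$, this turns $s_{i,j}$ into the element $\Qt_{i,j}(a)$ of (\ref{eq:two}). The term containing $t$ becomes the summand with $i+k=h$. By Lemma~\ref{lem:fusion}(d), $\Qt_{i,i}(a)=0$ for $i<h$. So we obtain a ring homomorphism $\QH(\LG)\to R_h$. By the Pfaffian formulas it sends $\sigma_\lambda$ to $\Qt_\lambda(a)$. Lemma~\ref{lem:fusion} then gives
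$$t^d\sigma_\lambda\longmapsto2^d\,x_{(h)}^d\,\Qt_\lambda(a)=2^{\,d+\lfloor\ell(\lambda)/2\rfloor}x_{(h^d,\lambda)}.$$
A basis is sent to a basis up to powers of $2$, so the map becomes an isomorphism once $2$ is inverted. The formula for $N^{\kappa,d}_{\lambda\mu}$ follows by comparing structure constants and using Lemma~\ref{lem:fusion}(c).

For $\OG$, substitute $\tau_k\mapsto a_k/2$ for $1\leqslant k\leqslant h$, and $t'\mapsto a_h^2/4$. Then $p_{i,j}$ becomes $\Qt_{i,j}(a)/4$, so the relations hold again. The Pfaffian formulas give
$$t'^d\tau_\lambda\longmapsto2^{-2d-\ell(\lambda)}\,\Qt_{(h^{2d},\lambda)}(a).$$
As $d$ and $\lambda$ vary, $(h^{2d},\lambda)$ runs through $\cP_h$ exactly once. So Lemma~\ref{lem:fusion}(d) completes the proof.
\end{proof}

\begin{remark}
For $h=3$, the variety $\LG(2,4)$ is a three-dimensional quadric. Its relations $\sigma_1^2=2\sigma_2$, $\sigma_1\sigma_2=\sigma_{(2,1)}+t$ and $\sigma_2^2=t\sigma_1$ become
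$$x_{(1)}^2=2x_{(2)},\qquad x_{(1)}x_{(2)}=2x_{(2,1)}+2x_{(3)},\qquad x_{(2)}^2=2x_{(3,1)}.$$
The generic product is $Q_2^2=2Q_4+2Q_{(3,1)}$. In the fusion product its first term has disappeared.
\end{remark}

We now translate the theorem to the other side of the Howe duality. By (\ref{eq:weights}), the superalgebra $\bigoplus_{r'+r''=r}\cQ(n,r')\otimes\cQ(m,r'')$ maps to $\cQ(n+m,r)$. Restriction along this map is the restriction to the Levi subalgebra of type $\fq_n\oplus\fq_m$.

\begin{corollary}\label{cor:branch}
Let $(h^e,\kappa)\in\cP_h$. The restriction of $\cL_{n+m}(h^e,\kappa)$ to the Levi subalgebra is semisimple. Its constituents have the form $\cL_n(h^b,\lambda)\circledast\cL_m(h^c,\mu)$. If such a module is nonzero and $d=e-b-c$, then its multiplicity is
$$2^{\,d+\lceil\ell(\kappa)/2\rceil-\lceil(\ell(\lambda)+\ell(\mu))/2\rceil}\,\langle\sigma_\lambda,\sigma_\mu,\sigma_{\kappa^\vee}\rangle_d,$$
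which is read as zero if $d<0$.
\end{corollary}

\begin{proof}
Put $\nu=(h^e,\kappa)$. By (\ref{eq:weights}) and Frobenius reciprocity, the dual of $\cL_{n+m}(\nu)$ is
$$\bigoplus_{r'+r''=|\nu|}\Hom_{\HC(r')\otimes\HC(r'')}(V_n^{\otimes r'}\otimes V_m^{\otimes r''},D^\nu).$$
The restriction of $D^\nu$ is killed by $N_{r'}\otimes1$ and $1\otimes N_{r''}$. So it is a direct sum of modules $D^\alpha\circledast D^\gamma$, and each such summand contributes $\cL_n(\alpha)\circledast\cL_m(\gamma)$.

Let $\alpha=(h^b,\lambda)$ and $\gamma=(h^c,\mu)$. Each copy of $D^\alpha\circledast D^\gamma$ contributes $2^{\max(\delta(\alpha),\delta(\gamma))}$ to
$$\dim\Hom(D^\alpha\otimes D^\gamma,D^\nu)=\dim\Hom(D^\alpha\boxtimes D^\gamma,D^\nu)=2^{\delta(\nu)}N^{\kappa,d}_{\lambda\mu}.$$
The formula follows from Theorem~\ref{thm:GW}, because
$$\lfloor\ell(\lambda)/2\rfloor+\lfloor\ell(\mu)/2\rfloor+\max(\delta(\alpha),\delta(\gamma))=\lceil(\ell(\lambda)+\ell(\mu))/2\rceil.\qedhere$$
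\end{proof}

We end with a consequence for geometry. Quantum cohomology is not functorial in general, but the inclusion of the Hecke algebra in $\HC(r)$ yields a positive homomorphism. Let $\mathrm{Gr}(h,2h)$ be the ordinary Grassmannian, with special Schubert classes $c_1,\ldots,c_h$ and quantum parameter $t''$.

\begin{corollary}\label{cor:Gr}
The assignment $c_k\mapsto\sigma_k$ for $k<h$, $c_h\mapsto t/2$ and $t''\mapsto t^2/4$ defines a ring homomorphism
$$\QH(\mathrm{Gr}(h,2h))\longrightarrow\QH(\LG)\otimes\mathbb{Z}[\tfrac12].$$
It sends every Schubert class to a combination of the classes $t^d\sigma_\kappa$ with nonnegative coefficients.
\end{corollary}

\begin{proof}
Put $c(u)=\sum_{k=0}^hc_ku^k$, and write $1/c(-u)=\sum_k b_ku^k$. By \cite{ST}, the defining relations of $\QH(\mathrm{Gr}(h,2h))$ are $b_k=0$ for $h<k<2h$ and $b_{2h}+(-1)^ht''=0$. By \cite{Bertram}, the Schubert class of a partition $\lambda\subseteq(h^h)$ is $\det(c_{\lambda_i-i+j})$.

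By Theorem~\ref{thm:GW} we may work in $R_h$, where the assignment is $c_k\mapsto a_k$ and $t''\mapsto a_h^2$. The identities $\Qt_{i,i}(a)=0$ for $i<h$ say that $c(u)c(-u)$ becomes $1+(-1)^ha_h^2u^{2h}$. Hence $1/c(-u)$ becomes $c(u)/(1+(-1)^ha_h^2u^{2h})$, and the relations hold.

All indices in the determinant are less than $2h$, so the Schubert class of $\lambda$ maps to $\pi(\det(Q_{\lambda_i-i+j}))$. All hook lengths of $\lambda$ are less than $2h$, which is the order of $q^2$. So the Specht module of $\lambda$ over the Hecke algebra is projective \cite{DJ}. Induce it to $\HC(|\lambda|)$. The result is projective, and the Jacobi--Trudi identity for its generic fibre shows that its character is $\det(Q_{\lambda_i-i+j})$. Its image under $\pi$ is the class of a module, and so it is a nonnegative combination of the $x_\nu$.
\end{proof}

\end{document}
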